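# Resummation of Linear Fiducial Power Corrections for Generic Color-Singlet Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $pp\to LX$ at $q_T\ll Q$, where the color singlet $L$ arises from any number of massive or off-shell bosons. Linear power corrections in $q_T/Q$ are known to be resummable if $L$ comes from a single boson and the measurement is azimuthally symmetric at leading power. We remove the first condition and weaken the second. Assuming the standard momentum regions, we prove that the term of relative order $(q_T/Q)^m$ in the fully differential cross section has parity $(-1)^m$ under $\vec q_T\to-\vec q_T$, for all $m$ and to all orders in $\alpha_s$. Leading-power factorization with exact recoil therefore resums the complete linear corrections to the fiducial $q_T$ spectra of processes such as $ZZ$, $WW$ and $HH$. In gluon fusion these corrections depend on the linear polarization of the gluons, and we compute the term that an isotropic recoil misses at NLO. We also obtain the complete linear correction to the Drell-Yan $\phi^*$ distribution. It consists of the resummed recoil term and one constant, which we give explicitly.

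## 1 Introduction

Electroweak boson production is measured at the LHC in fiducial volumes. Many of the most precise predictions for it rely on the limit of small total transverse momentum $q_T$, through resummation [1] or $q_T$ subtraction [2]. For $\lambda=q_T/Q\ll1$, where $Q$ is the mass of the color singlet, the spectrum has the expansion

$$
\frac{d\sigma}{dq_T^2}=\frac{d\sigma^{(0)}}{dq_T^2}+\frac{d\sigma^{(1)}}{dq_T^2}+\cdots,\qquad \frac{d\sigma^{(m)}}{dq_T^2}\sim\frac{\lambda^m}{q_T^2}, \tag{1.1}
$$

up to powers of $\ln\lambda$. Fiducial cuts add a linear term $d\sigma^{(1)}$ to the leading-power (LP) term [3], which degrades fixed-order predictions [4].

Ebert, Michel, Stewart and Tackmann [5] showed that for Drell-Yan production $d\sigma^{(1)}$ follows from LP factorization, and they resummed it to N$^3$LL. Their result has since been used for Higgs production, at higher logarithmic orders and in subtractions [6–9]. It requires a single intermediate boson, so that the cross section splits into hadronic and leptonic tensors. It also requires a measurement that is azimuthally symmetric at LP.

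Both restrictions have left open questions. For general processes, Becher and Neumann asked when a recoil prescription gives the exact linear term [10]. Buonocore et al. found numerically that it does for $ZZ$ production at NNLO, and noted that the proof of ref. [5] does not cover this case [11]. For $\phi^*$, which is not azimuthally symmetric, ref. [5] observed residual linear corrections but did not determine them.

In this work we address both questions, with four results:

1. The power of $\lambda$ fixes the parity of the fully differential cross section under $\vec q_T\to-\vec q_T$, eq. (2.6).
2. LP factorization with exact recoil predicts the fiducial $q_T$ spectrum of a generic color singlet up to $\mathcal O(\lambda^2)$, eq. (2.9).
3. The linear term has the closed form in eq. (3.3). In gluon fusion it involves spin correlations that an isotropic recoil omits, eq. (4.3).
4. The residual linear term in the $\phi^*$ spectrum is a constant, free of $\ln\phi^*$ at every order, eqs. (3.6) and (3.7).

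Section 2 contains the general analysis, section 3 the $q_T$ and $\phi^*$ spectra, and section 4 the application to subtractions. We conclude in section 5. Appendix A gives an independent derivation at $\mathcal O(\alpha_s)$. All results are analytic.

## 2 Theory

### 2.1 Kinematics and assumptions

Let $L$ have total momentum $q$, mass $Q$ and rapidity $Y$. We boost along the beam to the frame where its rapidity vanishes and use $k^\pm=k^0\mp k^z$. Then $q^\pm=m_T=(Q^2+q_T^2)^{1/2}$, and the incoming partons have only the components $p_a^-$ and $p_b^+$.

Let $\Phi=\{\hat p_i\}$ be the momenta of $L$ in its rest frame. The physical momenta follow from the transverse boost

$$
\vec p_T=\hat{\vec p}_T+\frac{\vec q_T}{Q}\Big(\hat E+\frac{\vec q_T\cdot\hat{\vec p}_T}{Q+m_T}\Big),\qquad
E=\frac{m_T\hat E+\vec q_T\cdot\hat{\vec p}_T}{Q},\qquad p^z=\hat p^z. \tag{2.1}
$$

This is the Collins-Soper (CS) frame [12], except that its transverse axes do not rotate with $\vec q_T$. The map is analytic in the vector $\vec q_T=q_T(\cos\phi,\sin\phi)$ and preserves the measure $d\Phi$.

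We keep $Q$ and $Y$ fixed and implicit. For a measurement function $\Theta(\vec q_T,\Phi)$ we write

$$
w(\vec q_T,\Phi)=\frac{d\sigma}{d^2\vec q_T\,d\Phi},\qquad
\frac{d\sigma(\Theta)}{dq_T^2}=\langle\Theta w\rangle\equiv\frac12\int_0^{2\pi}\!d\phi\int\!d\Phi\;\Theta\,w. \tag{2.2}
$$

We expand $w=\sum_m w^{(m)}$ at fixed $\Phi$, with $w^{(m)}\sim\lambda^m/q_T^2$. All power estimates hold at each order in $\alpha_s$ and up to logarithms.

We make three assumptions.

* **Process.** We work at leading order in the electroweak couplings, with unpolarized protons and no measurement on $X$. Each quark is either massless or has a mass of order $Q$. The bosons attached to colored lines have timelike momenta with virtualities of order $Q^2$.
* **Configuration.** $\Phi$ lies in a compact set on which the hard amplitudes are regular. In particular, we stay away from thresholds and from points where a proper subset of the bosons has zero total transverse momentum.
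* **Regions.** On this set, the small-$q_T$ expansion is given by the method of regions [13] with hard, hard-collinear, collinear, soft and Glauber modes. The bosons attach to one hard subgraph in the amplitude, and likewise in its conjugate.

The last assumption is the usual mode content of soft-collinear effective theory (SCET) for $q_T$, on which ref. [5] also relies. We do not prove it. Appendix A does not use it.

### 2.2 Factorization at leading power

For $\Lambda_{\rm QCD}\ll q_T$, the LP term of any such process is [1, 14–16]

$$
w^{(0)}=\int\!\frac{d^2\vec b}{(2\pi)^2}\,e^{i\vec b\cdot\vec q_T}\Big[\sum_{f,f'}H_{ff'}(\Phi)\,B_f(x_a)B_{f'}(x_b)\,S_q+H_{gg}^{ii'jj'}(\Phi)\,B_g^{ii'}(x_a)B_g^{jj'}(x_b)\,S_g\Big]. \tag{2.3}
$$

Here $f,f'$ run over quarks and antiquarks and $x_{a,b}=Qe^{\pm Y}/E_{\rm cm}$. Only the hard functions $H$ depend on the process. The quark beam functions $B_f$ and the soft functions $S$ depend on $b=|\vec b|$. The gluon beam function has a linearly polarized part,

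$$
B_g^{ii'}=\tfrac12\delta^{ii'}B_g+\big(b^ib^{i'}/b^2-\tfrac12\delta^{ii'}\big)B_g', \tag{2.4}
$$

where $B_g$ and $B_g'$ obey the same evolution equations. Let $\tilde w_n$ be the azimuthal Fourier coefficients of the bracket in eq. (2.3). Then

$$
w^{(0)}=\sum_{n=0,\pm2,\pm4}w_n\,e^{in\phi},\qquad w_n=\frac{i^n}{2\pi}\int_0^\infty\! db\,b\,J_n(bq_T)\,\tilde w_n(b,\Phi). \tag{2.5}
$$

Only gluon fusion contributes to $n\neq0$. For $q_T\sim\Lambda_{\rm QCD}$, a product of two Boer-Mulders functions also contributes to $n=0,\pm2$.

### 2.3 Factorization for fiducial power corrections

Our analysis rests on the following selection rule, derived in section 2.4. Only integer powers $m$ occur, and

$$
w^{(m)}(-\vec q_T,\Phi)=(-1)^m\,w^{(m)}(\vec q_T,\Phi). \tag{2.6}
$$

Rotational invariance does not imply this, because $\Phi$ is held fixed. It would allow a correction $|\vec q_T|/Q$, and such terms do arise for isolated photons [3, 10].

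For Drell-Yan production, the reflection shifts the CS azimuth by $\pi$. In the notation of ref. [5], the structure functions $W_{-1,0,2,4,5}$ thus contain only even powers of $\lambda$, and $W_{1,3,6,7}$ only odd ones. This extends the result $W^{(1)}_{-1,0,4}=0$ of ref. [5] to all powers.

Now define $\Theta_\pm=\frac12[\Theta(\vec q_T,\Phi)\pm\Theta(-\vec q_T,\Phi)]$. The $\phi$ integral in eq. (2.2) removes odd functions, so

$$
\frac{d\sigma(\Theta)}{dq_T^2}=\big\langle\Theta_+(w^{(0)}+w^{(2)}+\cdots)\big\rangle+\big\langle\Theta_-(w^{(1)}+w^{(3)}+\cdots)\big\rangle. \tag{2.7}
$$

Following ref. [5], we write $d\sigma^{(0+L)}/dq_T^2=\langle\Theta w^{(0)}\rangle$ for the LP prediction with the measurement kept exact. Its error obeys

$$
\Big|\frac{d\sigma}{dq_T^2}-\frac{d\sigma^{(0+L)}}{dq_T^2}\Big|\lesssim\frac{1}{q_T^2}\Big[\lambda\,\langle|\Theta_-|\rangle+\lambda^2\langle|\Theta_+|\rangle\Big]. \tag{2.8}
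$$

Azimuthal symmetry is therefore not needed. It suffices that the measurement is even in $\vec q_T$ at LP.

Fiducial cuts have this property. Let $\Theta=\prod_j\theta(c_j)$, where the finitely many $c_j$ are smooth functions of the momenta with $\nabla_\Phi c_j\ne0$ on the Born-level boundary. By eq. (2.1), $\Theta_-$ is supported in a layer of thickness $\mathcal O(\lambda)$ around that boundary, so $\langle|\Theta_-|\rangle=\mathcal O(\lambda)$. We obtain

$$
\boxed{\;\frac{d\sigma(\Theta)}{dq_T^2}=\frac12\int_0^{2\pi}\!d\phi\int\!d\Phi\;\Theta(\vec q_T,\Phi)\!\!\sum_{n=0,\pm2,\pm4}\!\!w_n(q_T,\Phi)\,e^{in\phi}+\mathcal O\Big(\frac{\lambda^2}{q_T^2}\Big)\;} \tag{2.9}
$$

Every logarithm in the linear term comes from the $w_n$. The linear term is thus resummed to the same order as the LP term. For $q\bar q\to ZZ$, $WW$ and $WZ$, the known two-loop amplitudes [17] suffice for N$^3$LL.

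The same argument works at higher powers. By eq. (2.7), knowing $w$ through $\mathcal O(\lambda^{2j})$ determines the fiducial spectrum through $\mathcal O(\lambda^{2j+1})$.

### 2.4 Uniqueness of linear power corrections

We now derive eq. (2.6), first for Feynman graphs and then for operators. We then show that the choice of the boost in eq. (2.1) does not affect the linear term.

#### 2.4.1 Selection rule for perturbative $q_T$

The idea is to embed the usual power counting in a two-parameter family. We assign the following scalings to $(k^+,k^-,\vec k_T)/Q$.

| Mode | Scaling |
|---|---|
| hard | $(1,1,1)$ |
| hard-collinear | $(u^2,1,u)$ and $(1,v^2,v)$ |
| collinear | $(u^2v^2,1,uv)$ and $(1,u^2v^2,uv)$ |
| soft | $(u^2,v^2,uv)$ |
| Glauber | $(u^2v^2,u^2v^2,uv)$, $(u^2,u^2v^2,uv)$ and $(u^2v^2,v^2,uv)$ |

The vector $\vec q_T$ scales as $uv$. The usual counting is $u=v=\sqrt\lambda$, but we allow any nonzero real $u$ and $v$.

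Take a cut graph and one of its regions, and choose integration momenta $k$ that each belong to one mode. Route the boson momenta through the hard subgraph, and keep the delta function that fixes their sum to $q$. The components $p_a^-$ and $p_b^+$ are integrated against the PDFs and are not rescaled. We regulate dimensionally and with analytic powers of denominators and light-cone components, as in refs. [15, 18]. Let $R_{uv}$ be the rescaling of the $k$ given by the table.

**The integrand has a double series.** We claim that each rescaled denominator is a monomial in $u^2$ and $v^2$ times a power series in $u,v$ with nonzero constant term.

For lines of the hard subgraph the monomial is 1, and the boson momenta are power series in $uv$ by eq. (2.1). Any other line carries a sum $\ell$ of momenta from the table, with $p_a$ and $p_b$ counted as collinear. The leading monomial of $\ell^+$ is $M_+\in\{1,u^2,u^2v^2\}$, and that of $\ell^-$ is $M_-\in\{1,v^2,u^2v^2\}$. In both lists each entry divides the next. There are four cases.

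* If $(M_+,M_-)=(1,1)$, then $\ell^2$ starts at order 1.
* If $(M_+,M_-)=(u^2,1)$, no momentum in the sum has $k^+\sim1$. Then $\vec\ell_T$ is divisible by $u$, and the monomial is $u^2$.
* If $(M_+,M_-)=(1,v^2)$, the monomial is $v^2$ for the same reason.
* Otherwise the sum contains no hard or hard-collinear momentum. Then $\vec\ell_T\propto uv$, and $u^2v^2$ divides $M_+M_-$. The monomial is $u^2v^2$.

This proves the claim, which applies equally to the arguments of on-shell delta functions. Numerators are polynomials. The delta functions for $q^\pm$ have arguments of order 1 and are Taylor expanded.

It remains to consider the delta function for $\vec q_T$. If it contains a hard or hard-collinear momentum, $\vec q_T$ is expanded out of it. Each term is then a homogeneous polynomial in $\vec q_T$. A polynomial of degree $j$ has $m=j+2$ and satisfies eq. (2.6).

In all other regions its argument is proportional to $uv$. The integrand $\mathcal I$, including the measure, then has the expansion

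$$
\mathcal I(R_{uv}k,\,uv\,\vec q_T)=|u|^{\delta}|v|^{\delta'}\sum_{m,m'}u^{m-2}v^{m'-2}\,\mathcal I_{mm'}(k,\vec q_T). \tag{2.10}
$$

The integers $m,m'$ are bounded below, and $\delta,\delta'$ vanish with the regulators. Jacobians and delta functions supply only even integer powers, so eq. (2.10) holds for either sign of $u$ and $v$. At $u=v=\sqrt\lambda$ it is the ordinary expansion of the region.

**Each term is homogeneous.** Since $R_{uv}R_{u'v'}=R_{uu',vv'}$, applying eq. (2.10) twice and comparing coefficients shows that each $\mathcal I_{mm'}$ scales with its own prefactor.

The map $R_{uv}$ multiplies all light-cone components and all leading denominators by positive numbers. It therefore preserves the integration domain, the positive-energy conditions and the $i0$ prescriptions. Changing variables in $T=\int\mathcal I_{mm'}$ gives

$$
T(uv\,\vec q_T,\Phi)=u^{m-2}v^{m'-2}|u|^{\delta}|v|^{\delta'}\,T(\vec q_T,\Phi). \tag{2.11}
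$$

**Three choices of $(u,v)$ give the rule.**

1. For $v=1/u>0$ we get $T=u^{m-m'+\delta-\delta'}T$. Hence $T$ is scaleless and vanishes unless $m=m'$.
2. For $u=v=\sqrt\lambda$ we see that a term with $m=m'$ belongs to $w^{(m)}$.
3. For $u=-1$, $v=1$ we get $T(-\vec q_T,\Phi)=(-1)^mT(\vec q_T,\Phi)$.

The last relation holds term by term. It survives the sum over graphs and regions, renormalization, mass factorization and the removal of the regulators. This proves eq. (2.6). No subleading operator basis and no cancellation of Glauber exchanges were needed.

The derivation also shows why real photons are excluded. A line carrying a photon momentum $p$ and a soft quark momentum $k$ has the denominator

$$
u^2p^-k^++v^2p^+k^--2uv\,\vec p_T\cdot\vec k_T,
$$

which has no leading monomial. This soft quark is the source of linear corrections identified in ref. [10]. Colored particles in $L$ spoil the argument in the same way.

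#### 2.4.2 Selection rule for nonperturbative $q_T$

For $q_T\sim\Lambda_{\rm QCD}$ we additionally assume, as in ref. [5], that the soft and collinear sectors factorize. Each term of $w$ in $\vec b$ space is then a perturbative coefficient convolved with two proton matrix elements (sectors $a$ and $b$) and one vacuum matrix element (sector $s$).

The operators consist of components of quark fields, field strengths and derivatives, joined by lightlike Wilson lines. Coordinates and integrations count as inverse derivatives. Powers of soft momenta in the coefficient are included in the soft operator, and powers of $\vec q_T$ count as transverse derivatives.

Label each constituent by its mass dimension $\Delta$ and its weights $(m_L,m_R)$ under the two $SU(2)$ factors of the Lorentz algebra. Its spin along the beam is $j=m_L+m_R$. Its boost weight is $\beta=m_L-m_R$, with $\beta=1$ for $k^+$. By boost covariance and dimensional analysis, the product of matrix elements scales as $\lambda^N$ with

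$$
N=\sum_a(\Delta+\beta)+\sum_b(\Delta-\beta)+\sum_s\Delta. \tag{2.12}
$$

The LP term has $N=4$, so $m=N-4$.

The soft light-cone momenta are not measured and the vacuum is boost invariant. With analytic regulators, the soft matrix element thus vanishes unless $\sum_s\beta=0$. We may therefore replace the last sum by $\sum_s(\Delta+\beta)$.

Let $\chi=+1$ for $(\frac12,0)$ spinors, $\chi=-1$ for $(0,\frac12)$ spinors, and $\chi=0$ otherwise. We have $\Delta+\beta=j+\Delta-2m_R$ and $\Delta-\beta=j+\Delta-2m_L$. For derivatives and field strengths, $\Delta-2m_{L,R}$ is even. For spinors, $\Delta=\frac32$. In every case,

$$
\Delta\pm\beta\equiv j\pm\tfrac32\chi\pmod 2. \tag{2.13}
$$

Summing over the constituents, with $J=\sum j$, gives

$$
N\equiv J+\tfrac32(\chi_a+\chi_b+\chi_s)-3\chi_b\pmod 2. \tag{2.14}
$$

Massless quark lines in the coefficient conserve chirality, so $\chi_a+\chi_b+\chi_s=0$. A forward matrix element contains an even number of fermion fields, so $\chi_b$ is even. Hence $m\equiv J\pmod 2$.

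A rotation by $\pi$ about the beam leaves the unpolarized protons and the vacuum invariant. Reversing $\vec b$ therefore multiplies the product of matrix elements by $(-1)^J=(-1)^m$. The Fourier transform of this statement is eq. (2.6).

#### 2.4.3 Choice of recoil

Another recoil prescription [19] labels events by $\Phi'$, with $\Phi=\mathcal F(\vec q_T,\Phi')$. Suppose that $\mathcal F$ is smooth in the vector $\vec q_T$ and that $\mathcal F(\vec0,\Phi')=\Phi'$. The new density is

$$
w'(\vec q_T,\Phi')=\Big|\frac{\partial\mathcal F}{\partial\Phi'}\Big|\,w\big(\vec q_T,\mathcal F(\vec q_T,\Phi')\big). \tag{2.15}
$$

In the Taylor expansion of $\mathcal F$, each factor of $\vec q_T$ raises the power by one and flips the parity. Thus $w'$ obeys eq. (2.6), and $w'^{(0)}=w^{(0)}$. Equation (2.9) holds for every such prescription, so any two of them agree up to $\mathcal O(\lambda^2)$.

### 2.5 Relation to the literature

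Combining an exact measurement with LP dynamics is the strategy of ref. [5], and recoil prescriptions are older [19]. For Drell-Yan, ref. [5] excludes linear hadronic terms by examining the possible $\mathcal O(\lambda)$ operators, building on ref. [20]. Subleading Lagrangians with soft fields are constructed in ref. [21].

The absence of odd powers was observed in explicit NLO calculations for single bosons [22, 23]. The association of $1/Q$ terms with odd azimuthal harmonics is familiar from subleading-power factorization for Drell-Yan and semi-inclusive DIS [24–26]. Scaleless soft integrals [15, 18, 22] and boost invariance as a constraint on SCET operators [27] are also standard tools. To our knowledge, the two-parameter argument and the resulting rule for generic processes and all powers are new.

Equation (2.9) explains the numerical findings of refs. [10, 11] for massive bosons. At fixed order, fiducial corrections can also be obtained by projection-to-Born methods [3, 28]. These use the full real-emission matrix elements and do not provide a resummation.

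## 3 Resumming fiducial power corrections

### 3.1 $q_T$ spectrum with fiducial cuts

We now extract the linear term from eq. (2.9). Suppose the Born-level boundary consists of smooth faces that meet transversally. Their intersections contribute only at $\mathcal O(\lambda^2)$, so we can treat one face $c(\Phi)=0$ at a time.

Several cuts may coincide on a face. After multiplying each by a positive function, they read $c_j=c(\Phi)-\vec s_j(\Phi)\cdot\vec q_T+\mathcal O(q_T^2)$. Together they require

$$
c(\Phi)>q_T\,h(\phi)+\mathcal O(q_T^2),\qquad h(\phi)=\max_j\;\vec s_j\cdot(\cos\phi,\sin\phi). \tag{3.1}
$$

The linear term from this face is $-q_T\langle\delta(c)\,h\,w^{(0)}\rangle$.

The function $h$ is the support function of the convex polygon spanned by the $\vec s_j$. Let its edges have lengths $l_e$ and outward normals at azimuth $\phi_e$, with a segment counting as two edges. Between the $\phi_e$, $h$ is a sinusoid, and at $\phi_e$ its derivative jumps by $l_e$. Hence

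$$
h''+h=\sum_e l_e\,\delta(\phi-\phi_e),\qquad \int_0^{2\pi}\!d\phi\;h\,e^{in\phi}=\sum_e\frac{l_e\,e^{in\phi_e}}{1-n^2}\quad(n\ne\pm1). \tag{3.2}
$$

The complete linear power correction is therefore

$$
\frac{d\sigma^{(1)}}{dq_T^2}=-\frac{q_T}{2}\sum_{\rm faces}\int\!d\Phi\;\delta(c)\sum_e l_e\sum_{n=0,\pm2,\pm4}\frac{w_n\,e^{in\phi_e}}{1-n^2}. \tag{3.3}
$$

A face with a single cut has no edges and gives no linear term. In quark channels only the perimeter of the polygon enters.

As an example, consider two particles of arbitrary masses with symmetric cuts $p_{T1,2}>p_T^{\min}$. Let $p_T$ and $\psi$ be the rest-frame transverse momentum and azimuth of particle 1, and let $\varphi=\psi-\phi$. By eq. (2.1),

$$
p_{T1,2}=p_T\pm\frac{\hat E_{1,2}}{Q}\,q_T\cos\varphi+\mathcal O(q_T^2).
$$

The polygon is a segment of unit length, with $\phi_e=\psi\pm\pi/2$. Keeping other Born-level cuts implicit, we find

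$$
\frac{d\sigma^{(1)}}{dq_T^2}=-\frac{q_T}{\pi}\Big[\Omega_0+\frac23\,\Omega_2-\frac2{15}\,\Omega_4\Big],\qquad
\Omega_n=\big\langle\delta(p_T-p_T^{\min})\cos(n\varphi)\,w^{(0)}\big\rangle. \tag{3.4}
$$

For a scalar decaying to massless particles, $\Omega_{2,4}=0$ and the Born acceptance is $f_0=[1-(2p_T^{\min}/Q)^2]^{1/2}$. Equation (3.4) then shifts the acceptance by $-4p_T^{\min}q_T/(\pi f_0Q^2)$, in agreement with refs. [3, 4].

### 3.2 $\phi^*$ spectrum

We turn to the observable $\phi^*$ [29] in Drell-Yan production at leading twist. We use the CS angles $\theta,\varphi$, take $d\Phi$ to be the solid angle, and set $\epsilon=q_T/Q$. The exact expression for $\phi^*$ in ref. [5] can be written as

$$
\begin{gathered}
\phi^{*2}=\frac{8\kappa y}{(\kappa+D)^2(2+\kappa-D)},\qquad \kappa=\sqrt{D^2+4y},\\
y=\epsilon^2\sin^2\theta\sin^2\varphi,\qquad D=D_0-y,\qquad D_0=1-(1+\epsilon^2)\cos^2\theta.
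\end{gathered} \tag{3.5}
$$

It is even under $\varphi\to\varphi+\pi$, so the selection rule controls the region of small $q_T$. However, small $\phi^*$ also occurs at $q_T\sim Q$, when $\varphi$ is close to $0$ or $\pi$.

Let $\Sigma(\tau)$ be the cross section for $\phi^*<\tau$. We allow standard cuts $\Theta$ on the lepton $p_T$ and rapidity, with $p_T^{\min}\ne Q/2$. We integrate both $w$ and $w^{(0)}$ up to the kinematic limit $q_T^{\max}$. We will show that, at every order in $\alpha_s$,

$$
\boxed{\;\Sigma(\tau)=\Sigma^{(0+L)}(\tau)+C\,\tau+\mathcal O(\tau^2)\;} \tag{3.6}
$$

where, with $D_+=\max(D_0,0)$,

$$
C=4\pi Q\int_0^{q_T^{\max}}\!dq_T\int_0^\pi\!d\theta\,\sqrt{D_+}\sum_{\varphi=0,\pi}\Theta\,\big(w-w^{(0)}\big). \tag{3.7}
$$

#### 3.2.1 Origin of power corrections

We first determine the region $\phi^*<\tau$ uniformly in $\epsilon$ and $\theta$. Put $t=\kappa-D$, so that $0\le t\le2\kappa$ and $4y=t(2\kappa-t)$. Equation (3.5) gives

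$$
\phi^{*2}=\frac{2\kappa}{2\kappa-t}\,\frac{t}{2+t},\qquad y=\phi^{*2}\Big(1+\frac t2\Big)\Big(D+\frac{t^2}{4\kappa}\Big). \tag{3.8}
$$

For $\phi^*\le\frac12$, the first relation implies $t\le\frac83\phi^{*2}$. We also have $t^2/(4\kappa)\le t/2$ and $-t/2\le D\le1$. The second relation then gives $y=\phi^{*2}[D_0+\mathcal O(\phi^{*2})]$, and so

$$
\epsilon\sin\theta\,|\sin\varphi|=\phi^*\sqrt{D_+}+\mathcal O(\phi^{*2}), \tag{3.9}
$$

with an absolute constant in the error term.

For $D_0>0$, $\phi^*$ is continuous in $\varphi$ and vanishes at $\sin\varphi=0$. Hence, for some constant $c_0$, the region $\phi^*<\tau$ lies between the two regions

$$
\epsilon\sin\theta\,|\sin\varphi|<\tau\sqrt{D_+}\mp c_0\tau^2.
$$

Note that $D_+\le\sin^2\theta$. For $\epsilon>2\tau$, both regions are therefore strips around $\varphi=0$ and $\pi$ of half-width

$$
\frac{\tau\sqrt{D_+}}{\epsilon\sin\theta}+\mathcal O\Big(\frac{\tau^3}{\epsilon^3}\Big)+\mathcal O\Big(\frac{\tau^2}{\epsilon\sin\theta}\Big). \tag{3.10}
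$$

#### 3.2.2 Complete linear term

Let $\rho$ be the part of $\Theta(w-w^{(0)})$ that is even under $\varphi\to\varphi+\pi$. The distributions at $q_T=0$ cancel in this difference. Since $\phi^*$ is even,

$$
\Sigma-\Sigma^{(0+L)}=2\pi Q^2\int\!\epsilon\,d\epsilon\int_{\phi^*<\tau}\!\sin\theta\,d\theta\,d\varphi\;\rho. \tag{3.11}
$$

By eq. (2.6), the even part of $w-w^{(0)}$ is $\mathcal O(1)$ and its odd part is $\mathcal O(1/\epsilon)$. Both are combinations of the nine Drell-Yan harmonics, so their angular derivatives obey the same bounds.

We also need one property of the cuts. They depend only on $E_{1,2}=(m_T\pm q_T\sin\theta\cos\varphi)/2$ and $p^z_{1,2}=\pm(Q/2)\cos\theta$. If $\varphi$ moves by at most $\delta$ from $0$ or $\pi$, each cut function changes by $\mathcal O(\epsilon\delta^2)$. Its zeros in $\theta$ are simple for small $\epsilon$ and at most double otherwise. Thus $\Theta$ changes only on a set of $\theta$ of length $\mathcal O(\epsilon\delta)$.

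Taking $\delta=\pi$ shows that $\Theta_-$ is supported on a set of $\theta$ of length $\mathcal O(\epsilon)$. This compensates the $1/\epsilon$ of the odd part, and we obtain

$$
\int\!d\theta\,\sup_\varphi|\rho|=\mathcal O(1),\qquad \int\!d\theta\sup_{|\varphi|\le\delta}\big|\rho(\theta,\varphi)-\rho(\theta,0)\big|=\mathcal O(\delta). \tag{3.12}
$$

The first bound shows that eq. (3.7) converges. It also shows that the range $\epsilon<2\tau$ contributes $\mathcal O(\tau^2)$ both to eq. (3.11) and to $C\tau$.

For $\epsilon>2\tau$, we use eqs. (3.10) and (3.12) with $\delta=\tau/\epsilon$. The angular integral in eq. (3.11) becomes

$$
\frac{4\tau}{\epsilon}\int_0^\pi\!d\theta\,\sqrt{D_+}\;\rho(\theta,0)+\mathcal O\Big(\frac{\tau^2}{\epsilon^2}+\frac{\tau^2}{\epsilon}\Big). \tag{3.13}
$$

Integrated against $\epsilon\,d\epsilon$, the error is $\tau^2$ times logarithms. Since $2\rho(\theta,0)=\sum_{\varphi=0,\pi}\Theta(w-w^{(0)})$, the first term gives $C\tau$. This proves eq. (3.6).

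The constant $C$ does not depend on $\tau$. All logarithms of $\phi^*$ at linear order are therefore contained in $\Sigma^{(0+L)}$ and are resummed with it. Additive matching to fixed order supplies $C$ and is complete at this power. Multiplying the matching correction by a Sudakov factor would introduce spurious logarithms at linear order.

Equation (3.7) also accounts for the linear frame dependence observed in ref. [5]. In the Gottfried-Jackson frame, the polar axis is rotated by an angle $\alpha$ with $\tan\alpha=\epsilon$. The LP harmonic $1+\cos^2\theta$, summed over $\varphi=0,\pi$, then changes by $2\sin^2\alpha\,(1-2\cos^2\theta)$. This change is quadratic in $q_T$, but it shifts $C$ by a finite amount and so is linear in $\phi^*$.

For the CS frame without cuts, ref. [5] saw no clear linear term. We see no symmetry that forces $C$ to vanish there, which suggests a numerical cancellation. We have not evaluated $C$ to check this.

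## 4 Application in fixed-order subtractions

In $q_T$ slicing [2], the cross section below $q_T^{\rm cut}$ is replaced by its singular approximation. By eq. (2.9), using $d\sigma^{(0+L)}$ for this purpose leaves an error quadratic in $q_T^{\rm cut}$ at any order in $\alpha_s$.

The prescription of ref. [11] applies the recoil to a counterterm that depends only on $|\vec q_T|$. This amounts to replacing $w^{(0)}$ by $w_0$. It is correct at linear order for quark annihilation and for a scalar resonance. For other gluon-fusion processes it drops the $n\neq0$ terms of eq. (3.3). These harmonics are known to be singular at LP [14, 30], but there they average to zero in the $q_T$ spectrum.

We compute the omitted term at NLO for symmetric cuts. With $\vec n=\vec q_T/q_T$, the kernel for a parton $p$ to supply the incoming gluon is [14]

$$
P^{ii'}_{gp}(z)=P_{gp}(z)\,\delta^{ii'}+2C_p\frac{1-z}{z}\big(2n^in^{i'}-\delta^{ii'}\big), \tag{4.1}
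$$

where $C_g=C_A$ and $C_{q,\bar q}=C_F$. Let $H^{ii'}$ be the Born cross section matrix in the polarization of gluon $a$. Emission from beam $a$ contributes

$$
\frac{\alpha_s}{2\pi^2q_T^2}\,\frac12H^{ii'}\sum_p\big(P^{ii'}_{gp}\otimes f_p\big)(x_a)\,f_g(x_b)
$$

to $w^{(0)}$, while soft emission is isotropic.

Let $H_\parallel$ and $H_\perp$ be the diagonal entries for polarization in and normal to the scattering plane, and define

$$
A_a=\frac{H_\parallel-H_\perp}{H_\parallel+H_\perp},\qquad r(x)=\frac1{f_g(x)}\sum_pC_p\int_x^1\frac{dz}{z}\,\frac{1-z}{z}\,f_p\Big(\frac xz\Big), \tag{4.2}
$$

with $A_b$ defined likewise. The coefficient of $\cos2\varphi$ in $w^{(0)}$ is then

$$
\frac{\alpha_s}{\pi^2q_T^2}\,\frac{d\sigma_{\rm LO}}{d\Phi}\,\big[A_a\,r(x_a)+A_b\,r(x_b)\big].
$$

The azimuthal integral in $\Omega_2$ supplies a factor $\pi/2$, and $\Omega_4$ starts at the next order. Integrating eq. (3.4) up to $q_T^{\rm cut}$, the term missed by an isotropic recoil is

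$$
\Delta\sigma=-\frac{2\alpha_s}{3\pi^2}\,q_T^{\rm cut}\int\!d\sigma_{\rm LO}\;\delta(p_T-p_T^{\min})\,\big[A_a\,r(x_a)+A_b\,r(x_b)\big]. \tag{4.3}
$$

For $gg\to HH$, the amplitude for gluon polarizations $i,j$ is $F_0\,\delta^{ij}+F_2\,(2e^ie^j-\delta^{ij})$. Here $\vec e$ is the unit vector along the Higgs transverse momentum, and $F_{0,2}$ are the spin-0 and spin-2 form factors [31]. Thus

$$
A_a=A_b=\frac{2\,{\rm Re}(F_0F_2^*)}{|F_0|^2+|F_2|^2}. \tag{4.4}
$$

Below the top threshold both form factors are real, and neither vanishes identically. An isotropic recoil therefore leaves a linear cutoff dependence in $HH$ production already at NLO. Keeping $w_{\pm2}$ and $w_{\pm4}$ removes it at all orders.

## 5 Conclusions

Given the standard momentum regions, the power of $q_T/Q$ in a color-singlet cross section determines its parity under $\vec q_T\to-\vec q_T$. This rule replaces the tensor decomposition used for a single boson. It shows that the complete linear corrections to fiducial $q_T$ spectra are resummed by LP factorization with exact recoil, including for $t$-channel and loop-induced processes. In gluon fusion, the recoil must retain the azimuthal correlations. For the Drell-Yan $\phi^*$ spectrum, the only further linear term is the constant in eq. (3.7).

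Our analysis does not cover real photons attached to quark lines, isolation cuts, QED radiation, or the exceptional configurations excluded in section 2.1. Measurements with an unsuppressed odd part, such as the charged-lepton $p_T$ near the $W$ Jacobian peak, still require $w^{(1)}$. The resummation of the quadratic corrections remains open.

## A Selection rule for one emission

Here we derive eq. (2.6) at $\mathcal O(\alpha_s)$ for tree-level processes, without the method of regions. We treat the PDFs as smooth test functions.

For $q_T>0$ there is one real parton, with $\vec k_T=-\vec q_T$ and $k^+k^-=q_T^2$. Momentum conservation fixes $p_a^-=m_T+k^-$ and $p_b^+=m_T+k^+$.

Let $K$ be the total momentum of a nonempty proper subset of the bosons. The denominators $(p_a+p_b)^2$ and $(k+K)^2$ are positive. The denominator $(p_a-K)^2=-(p_a^--K^-)K^+-K_T^2$ is negative, as is $(p_b-K)^2$. The only other denominators of colored lines are $p_a^-k^+$ and $p_b^+k^-$, and each appears at most twice in the squared amplitude. Hence

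$$
w=\frac{I(q_T^2,\vec q_T)}{q_T^4},\qquad I(t,\vec q_T)=\int_0^\infty\frac{dk^+}{k^+}\,G\Big(k^+,\frac t{k^+},\vec q_T\Big). \tag{A.1}
$$

The function $G$ is smooth in $k^+$, $k^-$ and $\vec q_T$, taken as independent variables, for small $k^+k^-$ and $\vec q_T$. We cut it off smoothly outside this range. The PDFs bound its support in $k^\pm$.

The Mellin transform in $t$ is

$$
\int_0^\infty\!dt\;t^{s-1}I(t,\vec q_T)=\int_0^\infty\!dk^+dk^-\,(k^+k^-)^{s-1}\,G(k^+,k^-,\vec q_T). \tag{A.2}
$$

Repeated integration by parts shows that it decays rapidly with $|{\rm Im}\,s|$. Its only singularities are poles of order at most two at $s=0,-1,-2,\dots$. Inverting the transform gives

$$
I(t,\vec q_T)\sim\sum_{j\ge0}t^j\big[a_j(\vec q_T)\ln t+b_j(\vec q_T)\big], \tag{A.3}
$$

with $a_j$ and $b_j$ smooth in $\vec q_T$.

Now set $t=q_T^2$ and Taylor expand the coefficients. Every term of $w$ is an integer power of $q_T^2$, possibly times $\ln q_T^2$, multiplied by a homogeneous polynomial in $\vec q_T$. Its power and its parity agree modulo 2, which is eq. (2.6).

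## References

[1] J. Collins, D. Soper, G. Sterman, Nucl. Phys. B 250 (1985) 199.

[2] S. Catani, M. Grazzini, hep-ph/0703012.

[3] M. Ebert, F. Tackmann, arXiv:1911.08486.

[4] G. Salam, E. Slade, arXiv:2106.08329.

[5] M. Ebert, J. Michel, I. Stewart, F. Tackmann, arXiv:2006.11382.

[6] G. Billis, B. Dehnadi, M. Ebert, J. Michel, F. Tackmann, arXiv:2102.08039.

[7] E. Re, L. Rottoli, P. Torrielli, arXiv:2104.07509.

[8] G. Billis, J. Michel, F. Tackmann, arXiv:2411.16004.

[9] S. Camarda, L. Cieri, G. Ferrera, arXiv:2111.14509.

[10] T. Becher, T. Neumann, arXiv:2009.11437.

[11] L. Buonocore, S. Kallweit, L. Rottoli, M. Wiesemann, arXiv:2111.13661.

[12] J. Collins, D. Soper, Phys. Rev. D 16 (1977) 2219.

[13] M. Beneke, V. Smirnov, hep-ph/9711391.

[14] S. Catani, M. Grazzini, arXiv:1011.3918.

[15] T. Becher, M. Neubert, arXiv:1007.4005.

[16] S. Catani, L. Cieri, D. de Florian, G. Ferrera, M. Grazzini, arXiv:1311.1654.

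[17] T. Gehrmann, A. von Manteuffel, L. Tancredi, arXiv:1503.04812.

[18] T. Becher, G. Bell, arXiv:1112.3907.

[19] S. Catani, D. de Florian, G. Ferrera, M. Grazzini, arXiv:1507.06937.

[20] I. Feige, D. Kolodrubetz, I. Moult, I. Stewart, arXiv:1703.03411.

[21] C.-H. Chang, I. Stewart, G. Vita, arXiv:2612.11888.

[22] M. Ebert, I. Moult, I. Stewart, F. Tackmann, G. Vita, H. X. Zhu, arXiv:1812.08189.

[23] L. Cieri, C. Oleari, M. Rocco, arXiv:1906.09044.

[24] A. Vladimirov, V. Moos, I. Scimemi, arXiv:2109.09771.

[25] M. Ebert, A. Gao, I. Stewart, arXiv:2112.07680.

[26] A. Arroyo-Castro, I. Scimemi, A. Vladimirov, arXiv:2503.24336.

[27] M. Beneke, T. Feldmann, hep-ph/0311335; T. Becher, R. Hill, M. Neubert, hep-ph/0503263.

[28] J. Campbell, T. Neumann, G. Vita, arXiv:2408.05265.

[29] A. Banfi, S. Redford, M. Vesterinen, P. Waller, T. Wyatt, arXiv:1009.1580.

[30] S. Catani, M. Grazzini, H. Sargsyan, arXiv:1703.08468.

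[31] E. W. N. Glover, J. van der Bij, Nucl. Phys. B 309 (1988) 282.
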